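\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gt}{\tilde{G}}
\newcommand{\Nt}{\tilde{N}}
\newcommand{\Wt}{\tilde{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\res}{res}

\title{Separability for non-generic\\ Newton systems of cofactor type}
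\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Newton system $d^2q/dt^2=M(q)$ in $\R^n$ is a cofactor pair system if $M=-(\cof G)^{-1}\nabla W=-(\cof\Gt)^{-1}\nabla\Wt$ for two elliptic coordinates matrices $G$, $\Gt$. Rauch-Wojciechowski and Waksj\"o proved that it is St\"ackel separable, after a change of time, if the $n$ eigenvalues of $\Gt^{-1}G$ are functionally independent.

We remove this hypothesis. For every pair we give explicit algebraic coordinates in which the Hamilton--Jacobi equation splits into blocks. Each constant eigenvalue carries an autonomous Newton system, its \emph{core}, whose dimension is the \emph{geometric} multiplicity of the eigenvalue. The whole system is solvable by quadratures if and only if its cores are. This holds for any number and size of Jordan blocks, also when the $n$ quadratic integrals are dependent.

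In particular, all systems belonging to a pair are solved by quadratures if a certain pencil of constant $(n+1)\times(n+1)$ matrices never has rank below $n-1$. The condition is sharp: every other pair admits a rational force that is not rationally integrable. We also determine all forces admitted by an arbitrary pair.

\textbf{Key words.} Cofactor pair systems, block separation, Jordan blocks, quadratures, non-integrability.
\end{abstract}

\tableofcontents

\section{Introduction}

In St\"ackel's method, the level set of $n$ quadratic first integrals is described by $n$ relations, each containing one coordinate and its momentum. The Hamilton--Jacobi equation then has an additive solution, and the motion is found by quadratures.

The method reaches beyond conservative mechanics. The cofactor pair systems of Rauch-Wojciechowski, Marciniak and Lundmark \cite{rml,hl} are Newton systems, in general without a potential, that have $n$ quadratic integrals built from two matrices $G(q)$ and $\Gt(q)$. Such a system is called generic if $X=\Gt^{-1}G$ has $n$ functionally independent eigenvalues. Generic systems were separated by Marciniak and B{\l}aszak in an extended phase space \cite{mb1}, and directly by Rauch-Wojciechowski and Waksj\"o \cite{rw}. In both papers the eigenvalues are the coordinates, so the hypothesis is indispensable to the construction.

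Our main result, Theorem~\ref{thm:main}, needs no hypothesis on the pair. The coordinates that the eigenvalues fail to provide are given by closed formulas, most of them as Taylor coefficients of a projective transformation that depends on the spectral parameter. We use them to isolate the part of the dynamics that cannot in general be integrated, and to show that all the rest follows from it by quadratures.

Several extensions of the generic theory are known. Crampin and Sarlet \cite{cs}, Benenti \cite{sb} and Marciniak and B{\l}aszak \cite{mb2} carried cofactor systems over to manifolds, where they belong to the theory of geodesically equivalent metrics. Driven systems, a special non-generic class, were treated in \cite{lr,sw} under non-degeneracy assumptions on the driven part. Diagonalisable tensors with multiple eigenvalues lead to warped products \cite{rm}. Bolsinov and Matveev split geodesically equivalent metrics of any signature into blocks and found normal forms \cite{bm1,bm2}; for dimension two see also \cite{bmp}. The closest recent work is that of Bolsinov, Konyaev and Matveev \cite{bkm1,bkm2}, who extend St\"ackel's construction to non-diagonalisable Killing tensors. In \cite{bkm1} they solve the Hamilton--Jacobi equation, with potentials, when the underlying operator is gl-regular, that is, has one Jordan block per eigenvalue.

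The theory in \cite{bkm1,bkm2} concerns $n$ independent quadratic integrals. The integrals of a cofactor pair system are independent only if $X$ is gl-regular (cf.\ \cite{top}). In that case integrability as such is covered by the works cited, and we add a rank test and explicit formulas. The main advance concerns all the other pairs. There, splitting leaves an unsolved block whose dimension is the algebraic multiplicity of an eigenvalue. We reduce it to the geometric multiplicity. This gives, for example, families of solvable systems in any odd dimension in which at most three of the $n$ integrals are independent.

Section~\ref{sec:forces} turns from a single system to all systems that share a pair. We find all their quasi-potentials (Theorem~\ref{thm:forces}) and show that each pair failing the rank test carries a non-integrable system (Theorem~\ref{thm:sharp}). As in \cite{rw}, the setting is $\R^n$ and separation is local, away from a proper algebraic subset.

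\subsection{Cofactor pairs and their bordered pencil}

An elliptic coordinates matrix and its associated vector are
\[
G=\alpha qq^\T+q\beta^\T+\beta q^\T+\gamma,\qquad N=\alpha q+\beta,
\]
with real constants $\alpha$, $\beta$ and $\gamma=\gamma^\T$. Thus $dG=dq\,N^\T+N\,dq^\T$. We write $\cof$ for the adjugate matrix. Following the projective view of cofactor systems due to Albouy \cite{alb}, we put
\[
B=\begin{pmatrix}\alpha&-\beta^\T\\-\beta&\gamma\end{pmatrix},\qquad
x=\begin{pmatrix}1\\q\end{pmatrix},\qquad
\Pi=\begin{pmatrix}-q&I\end{pmatrix}.
\]
The kernel of $\Pi$ is spanned by $x$, and
\[
\begin{pmatrix}1&0\\-q&I\end{pmatrix}B\begin{pmatrix}1&-q^\T\\0&I\end{pmatrix}
=\begin{pmatrix}\alpha&-N^\T\\-N&G\end{pmatrix}.
\]
This and the formula for $dG$ give
\begin{gather}
G=\Pi B\Pi^\T,\qquad \det G=x^\T(\cof B)x,\label{id1}\\
\det B=\alpha\det G-N^\T(\cof G)N,\qquad \nabla\det G=2(\cof G)N.\label{id2}
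\end{gather}

A cofactor pair system is a system $dq/dt=p$, $dp/dt=M(q)$ with
\[
M=-(\cof G)^{-1}\nabla W=-(\cof\Gt)^{-1}\nabla\Wt,
\]
on a domain where the elliptic coordinates matrices $G$ and $\Gt$ are non-singular. Let $\Delta=\det\Gt$ and $dt=\Delta\,d\tau$. A dot always means $d/d\tau$. The \emph{related system} of \cite{rw} is
\begin{equation}\label{related}
\dot q=\Delta p,\qquad \dot p=\Delta M.
\end{equation}

Set $G_\mu=\mu\Gt-G$, and define $N_\mu$ and $B_\mu$ likewise. We call $B_\mu$ the \emph{bordered pencil}; it does not depend on $q$. Lundmark's $2\Rightarrow n$ theorem \cite[Theorem~5.3]{hl}, which holds for all pairs, says that locally
\[
(\cof G_\mu)M=-\nabla W_\mu
\]
for a polynomial $W_\mu=\Wt\mu^{n-1}+\dotsb$, and that $E_\mu=\half p^\T(\cof G_\mu)p+W_\mu$ is a first integral for every $\mu$. We denote its leading coefficient by
\[
H=\half p^\T(\cof\Gt)p+\Wt.
\]

Let $D(\mu)$ be the monic greatest common divisor of the entries of $\cof B_\mu$. By \eqref{id1},
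\begin{equation}\label{factor}
\det G_\mu=\Delta\,P(\mu)\,D(\mu),
\end{equation}
where $P$ is monic of degree $r=n-\deg D$, with coefficients depending on $q$. The eigenvalues of $X$ are thus the \emph{constant roots} $\lambda$ of $D$ and the \emph{moving roots} $u_j$ of $P$. We divide out $D$ and write
\begin{equation}\label{reduced}
\begin{gathered}
A(\mu)=\frac{\cof G_\mu}{D(\mu)}=\Delta P(\mu)G_\mu^{-1},\qquad
\cW(\mu)=\frac{W_\mu}{D(\mu)},\\
\cE(\mu)=\half p^\T A(\mu)p+\cW(\mu),\qquad \nabla\cW=-AM.
\end{gathered}
\end{equation}
A prime on these functions means $\partial/\partial\mu$, taken before a root is substituted for $\mu$.

The pair is \emph{regular} if $\det B_\mu\not\equiv0$. We then put
\[
U=P,\qquad f(\mu)=-4\det B_\mu/D(\mu).
\]
Otherwise the pair is \emph{singular}. Since $\cof B_\mu\not\equiv0$, the kernel of $B_\mu$ over $\R(\mu)$ is then spanned by one polynomial vector $\xi(\mu)$ with coprime entries. The symmetric matrix $\cof B_\mu/D$ has coprime entries and its columns lie in this kernel, so it equals $c\,\xi\xi^\T$ with $c$ constant. If $\tilde\ell(q)$ is the leading coefficient of $\xi(\mu)^\T x$, it follows that
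\begin{equation}\label{square}
P=U^2,\qquad U=\xi^\T x/\tilde\ell,\qquad \Delta=c\,\tilde\ell^{\,2}.
\end{equation}
All moving roots of a singular pair are therefore multiple.

\section{General separability theorem}

The theorem of \cite{rw} states that, for a generic system, the roots $u_j$ and suitable momenta $s_j$ put \eqref{related} in canonical form, with St\"ackel relations of the type \eqref{sep1} below. To state the general result we need further coordinates.

Let $\lambda$ be a constant root and $\eps=\mu-\lambda$. By completing squares (Appendix~\ref{app:diag}) one finds a matrix $C(\mu)$, rational in $\mu$ and regular and invertible at $\lambda$, such that
\begin{equation}\label{diag}
CB_\mu C^\T=\diag(b_0,\dots,b_n),
\end{equation}
where $b_i(\mu)$ vanishes at $\lambda$ to order $k_i$ and $k_0\ge k_1\ge\dots\ge k_n\ge0$. For a singular pair, $b_0\equiv0$ and $k_0=\infty$. For conjugate roots we choose conjugate matrices. The multiplicity of $\lambda$ in $D$ is $k_1+\dots+k_n$, and $k_i>0$ precisely for $i\le m$, where
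\[
m=m_\lambda=n-\rank B_\lambda\ge1.
\]
Write $Cx=(\ell_0,\dots,\ell_n)^\T$ and define, for $i=1,\dots,n$,
\begin{equation}\label{defs}
\begin{gathered}
y_i=\frac{\ell_i}{\ell_0},\qquad w_i=\ell_0^2\,(\nabla y_i)^\T p,\qquad
\kappa=\frac{b_1\dotsm b_n}{D\,(\det C)^2},\\
\Gamma=\diag(b_1,\dots,b_n)+b_0\,yy^\T,\qquad
\rho=1+\sum_{i=1}^n\frac{b_0}{b_i}\,y_i^2,\qquad \eta=\Gamma^{-1}w.
\end{gathered}
\end{equation}
The function $\kappa(\mu)$ is regular and non-zero at $\lambda$. The dependence of all these objects on $\lambda$ is suppressed.

We call a point $q^0$ \emph{ordinary} if, at this point,
\begin{itemize}
\item the roots $u_j$ of $U$ are simple, with $D(u_j)\ne0$ and $A(u_j)\ne0$;
\item $f(u_j)\ne0$, if the pair is regular;
\item $\ell_0\ne0$ at $\mu=\lambda$, for each constant root $\lambda$.
\end{itemize}
All points outside a proper algebraic subset are ordinary (Appendix~\ref{app:ord}). Near an ordinary point we attach positions and momenta to each root as follows.

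A moving root $u$ of a regular pair is itself a position, with momentum
\begin{equation}\label{mom1}
s=U'(u)\,\dot u/f(u).
\end{equation}
Here $\dot u$ stands for the function $\Delta(\nabla u)^\T p$ on phase space.

A moving root of a singular pair carries two positions $u$ and $z$, where $z\ne0$ is determined up to sign by
\begin{equation}\label{zdef}
A(u)=\bigl(\Delta\,U'(u)^2z\bigr)^2\,\nabla u\,(\nabla u)^\T
\end{equation}
(see Proposition~\ref{prp:double}). Their respective momenta are
\begin{equation}\label{mom2}
s=zU'(u)^2\dot z+z^2U'(u)U''(u)\,\dot u,\qquad \pi=zU'(u)^2\dot u.
\end{equation}

A constant root carries positions $y_{i,a}$ and momenta $\eta_{i,a}$ for $1\le i\le m$, $0\le a<k_i$. They are the coefficients of $\eps^a$ in $y_i$ and of $\eps^{-a-1}$ in $\eta_i$. We collect them in
\[
\hat y_i=\sum_{a<k_i}y_{i,a}\,\eps^a,\qquad \hat\eta_i=\sum_{a<k_i}\eta_{i,a}\,\eps^{-a-1}\qquad(i\le m).
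\]
For $i>m$ we put $\hat y_i=y_i^0$ and $\hat\eta_i=0$, where $y^0=y(q^0;\lambda)$. For each $\mu$ near $\lambda$ the map $q\mapsto y$ is a projective transformation. Let $V(y;\mu)$ and $F_i(y;\mu)$ be the functions $\cW(\mu)$ and $\ell_0^4(\nabla y_i)^\T M$ expressed through $y$, and let
\[
\cH(y,\eta;\mu)=\half\kappa\rho\,\eta^\T\Gamma\eta+V(y;\mu).
\]
The principal part of a function of $\mu$ at $\lambda$ is denoted by $[\,\cdot\,]_\lambda$.

We assume that $M$ is real-analytic, or else that $M$ is $C^\infty$ and the eigenvalues of $X(q^0)$ are real. In the first case, functions are extended holomorphically and non-real roots give conjugate pairs of coordinates. In the second case $\mu$ is real, and principal parts and residues are read from Taylor expansions. For real $u$ the coordinate $z$ is real or purely imaginary. Solving \emph{by quadratures} has its classical local meaning, which allows algebraic operations, differentiation, integration, composition and inversion.

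\begin{theorem}[Separability for arbitrary cofactor pair systems]\label{thm:main}
For any cofactor pair system in $\R^n$, the following holds near every ordinary point.
\begin{enumerate}
\item The $n$ positions and $n$ momenta defined above are coordinates on phase space. In them the related system \eqref{related} is canonical, with Hamiltonian~$H$.

\item Let $e(\mu)$ be a polynomial of degree less than $n$ divided by $D(\mu)$. The level set $\cE\equiv e$ of the first integrals is given by relations that each involve the variables of a single root. For the moving roots they are
\begin{equation}\label{sep1}
\half f(u_j)\,s_j^2+g_j(u_j)=e(u_j)
\end{equation}
if the pair is regular, and
\begin{equation}\label{sep2}
\half\pi_j^2+g_j(u_j)=e(u_j),\qquad
\frac{\pi_js_j+h_j(u_j)}{z_j}+g_j'(u_j)=e'(u_j)
\end{equation}
if it is singular, where $g_j$ and $h_j$ are functions of one variable. For the constant roots they are
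\begin{equation}\label{sep3}
[\cH(\hat y,\hat\eta;\mu)]_\lambda=[e(\mu)]_\lambda.
\end{equation}

\item For each constant root, the fractional-linear functions $y_i(q;\lambda)$, $i\le m$, satisfy an autonomous Newton system in the time $d\sigma=dt/\ell_0(q;\lambda)^2$,
\begin{equation}\label{core}
\frac{d^2y_i}{d\sigma^2}=F_i(y_1,\dots,y_m;\lambda),\qquad i=1,\dots,m.
\end{equation}
We call it the \emph{core} at $\lambda$. Its dimension $m$ is the geometric multiplicity of $\lambda$ as an eigenvalue of $X$.

\item The general solutions of the cores give, by quadratures, every solution of the cofactor pair system that has all $\dot u_j\ne0$ initially. Conversely, the general solution of the system gives those of the cores. Hence the system is solvable by quadratures if and only if its cores of dimension at least two are.

\item The $n$ coefficients of $E_\mu$ are functionally independent if and only if
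\begin{equation}\label{rank}
\rank B_\mu\ge n-1\quad\text{for all }\mu\in\C.
\end{equation}
In that case their Hamilton--Jacobi equations have a common complete integral $S=\sum S_j+\sum S_\lambda$ with one term for each root, given by \eqref{Sj} and \eqref{Sl}, and the system is solvable by quadratures.
\end{enumerate}
\end{theorem}

The following remarks relate the theorem to known cases.

\begin{remark}[Generic systems]
A system is generic exactly when the pair is regular and $D=1$. Then only \eqref{sep1} occurs, and we recover the theorem of \cite{rw}. The $n$ functions $f_j$ in that theorem all equal the polynomial $-4\det B_\mu$.
\end{remark}

\begin{remark}[Driven systems]
At $\mu=\lambda$ the first $m+1$ rows of $C$ form a basis of $\ker B_\lambda$. A different choice of $C$ therefore changes the core only by a projective transformation. If $G_\lambda=\diag(0,I_{n-m})$, the core is projectively equivalent to the equations for $q_1,\dots,q_m$, which form the driving system of \cite{lr}. Part~3 says that \emph{every} constant root makes the system driven, once projective changes of variables and time are allowed.
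\end{remark}

\begin{remark}[Size of the reduction]
The Jordan blocks of $X$ at $\lambda$ have sizes $k_1,\dots,k_m$ (Lemma~\ref{lem:proj}). Relation \eqref{sep3} involves $k_1+\dots+k_m$ degrees of freedom but contains at most $k_1$ non-constant integrals. Part~4 shows that only $m$ of these degrees of freedom have to be integrated by other means.
\end{remark}

\section{Proof of the general theorem}

The proof rests on the identity
\begin{equation}\label{residues}
p^\T\Gt^{-1}dq=\sum_{\text{roots}}\res\;p^\T G_\mu^{-1}dq,
\end{equation}
which holds because $G_\mu^{-1}=\mu^{-1}\Gt^{-1}+O(\mu^{-2})$ at infinity. For each kind of root we compute the residue and the local form of $\cE$. We then assemble the pieces and integrate.

\subsection{Simple moving roots}

\begin{proposition}\label{prp:simple}
At a moving root $u$ of a regular pair,
\[
\res_{\mu=u}p^\T G_\mu^{-1}dq=s\,du,\qquad \cE(u)=\half f(u)s^2+g(u).
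\]
\end{proposition}

\begin{proof}
By \eqref{id2}, $N_u^\T(\cof G_u)N_u=-\det B_u\ne0$. The symmetric matrix $\cof G_u$ thus has rank one and equals $-vv^\T/\det B_u$, where $v=(\cof G_u)N_u\ne0$. By \eqref{id2} and \eqref{factor}, $2v=-\Delta D(u)U'(u)\nabla u$. Hence $\nabla u\ne0$ and
\[
A(u)=\frac{\Delta^2U'(u)^2}{f(u)}\,\nabla u\,(\nabla u)^\T.
\]
This gives $p^\T A(u)p=f(u)s^2$, and the residue is $p^\T A(u)\,dq/(\Delta U'(u))=s\,du$. Finally, the differential of $\cW(u)$ is $\cW'(u)\,du-M^\T A(u)\,dq$. It is a multiple of $du$, so $\cW(u)$ is a function of $u$ alone.
\end{proof}

\subsection{Double moving roots}

Here $U'$ and $U''$ are evaluated at the root.

\begin{proposition}\label{prp:double}
At a moving root $u$ of a singular pair, $G_u\nabla u=0$ and $A(u)$ has the form \eqref{zdef}. Moreover,
\begin{gather*}
\res_{\mu=u}p^\T G_\mu^{-1}dq=s\,du+\pi\,dz,\\
\cE(u)=\half\pi^2+g(u),\qquad \cE'(u)=\frac{\pi s+h(u)}{z}+g'(u).
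\end{gather*}
\end{proposition}

\begin{proof}
Since $\xi(u)^\T x=0$, we have $\xi(u)=\Pi^\T v$, where $v$ consists of the last $n$ entries of $\xi(u)$. By \eqref{square}, $v=-\tilde\ell\,U'\nabla u$. Thus $\nabla u\ne0$, and $G_uv=\Pi B_u\xi(u)=0$. As $A(u)\ne0$, the kernel of $G_u$ is a line. It contains the columns of the symmetric matrix $A(u)$, which proves \eqref{zdef}.

We claim that
\begin{equation}\label{AA}
p^\T A(u)p=\pi^2,\qquad p^\T A'(u)p=2\pi s/z.
\end{equation}
The first identity is \eqref{zdef}. The second does not involve the force, so we may derive it along the free motion $M=0$. There $p^\T A(\mu)p$ is constant for fixed $\mu$. So is $\dot U(\mu)$, since by \eqref{square} it is $c$ times the Wronskian of two affine functions of $t$. Differentiating $U'^2\dot u=-U'\dot U(u)$, and using $\dot U(u)+U'\dot u=0$ again, we obtain
\[
\frac{d}{d\tau}(U'^2\dot u)=U'U''\dot u^2,\qquad\text{hence}\qquad \dot\pi=\dot u\,s/z.
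\]
The derivative of the first identity in \eqref{AA} is then $\dot u\,p^\T A'(u)p=2\pi s\dot u/z$, and the claim follows.

For any function $\psi(\mu)$ regular at $u$,
\begin{equation}\label{res2}
\res_{\mu=u}\frac{\psi}{U^2}=\frac{\psi'(u)}{U'^2}-\frac{\psi(u)\,U''}{U'^3}.
\end{equation}
With $\psi=p^\T Ap$ this gives
\[
\res_{\mu=u}p^\T G_\mu^{-1}\dot q=2zU'^2\dot u\dot z+z^2U'U''\dot u^2.
\]
Polarising this quadratic form yields $s\,du+\pi\,dz$.

It remains to treat $\cW$. Let $\nu$ be the value of $\Delta U'^2\pi$ at $p=M$. Polarising \eqref{AA}, we find
\[
M^\T A(u)\,dq=\nu z\,du,\qquad M^\T A'(u)\,dq\equiv\nu\,dz\pmod{du}.
\]
By the first relation, the differential of $\cW(u)$ is $(\cW'(u)-\nu z)\,du$. So $\cW(u)=g(u)$ and $\cW'(u)=g'(u)+\nu z$. By the second, $d(\nu z)\equiv-\nu\,dz$, that is, $d(\nu z^2)\equiv0$ modulo $du$. Therefore $\nu z=h(u)/z$.
\end{proof}

\subsection{Constant roots}

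Fix $\lambda$. We regard $\Gamma$, $\rho$, $V$ and $F$ as functions of $(y,\mu)$ on a convex neighbourhood of $(y^0,\lambda)$ and write $\partial_i=\partial/\partial y_i$. The symbol $O(\eps^k)$ means $\eps^k$ times a regular function. Such estimates may be differentiated with respect to $y$. Note that $F=O(1)$.

The equations of motion in the next lemma are Appell's projective transformation \cite{app}, applied for each $\mu$.

\begin{lemma}[Projective change of variables]\label{lem:proj}
We have
\begin{equation}\label{proj}
(\nabla y_i)^\T G_\mu\nabla y_j=\ell_0^{-2}\,\Gamma_{ij},\qquad
\Delta P=\kappa\ell_0^2\rho,\qquad
F=-\frac{\Gamma\,\partial V}{\kappa\rho}.
\end{equation}
In particular $\rho(y^0;\lambda)\ne0$, and the Jordan blocks of $X$ at $\lambda$ have sizes $k_1,\dots,k_m$. Along solutions,
\begin{equation}\label{motion}
\ell_0^2\,\frac{dy}{dt}=w,\qquad \ell_0^2\,\frac{dw}{dt}=F(y;\mu).
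\end{equation}
\end{lemma}

\begin{proof}
Let $C_i^\T$ be the rows of $C$. The vectors $\Pi^\T\nabla y_i$ and $(C_i-y_iC_0)/\ell_0$ are both annihilated by $x^\T$ and have the same last $n$ entries, so they are equal. The first formula now follows from \eqref{id1} and \eqref{diag}. The second follows from
\[
x^\T(\cof B_\mu)x=(\det C)^{-2}\sum_{i=0}^n\ell_i^2\prod_{j\ne i}b_j.
\]
The third follows from these two and $M=-G_\mu\nabla\cW/(\Delta P)$.

With $b=\diag(b_1,\dots,b_n)$ we have $\Gamma=(I+b_0yy^\T b^{-1})\,b$. The first factor is regular at $\lambda$, with determinant $\rho\ne0$. Hence $\mu I-X=\Gt^{-1}G_\mu$ has the same elementary divisors at $\lambda$ as $b$.

Finally, $w_i=\ell_0\,d\ell_i/dt-\ell_i\,d\ell_0/dt$, and the $\ell_i$ are affine in $q$. Thus $dw_i/dt=(\ell_0\nabla\ell_i-\ell_i\nabla\ell_0)^\T M=\ell_0^2(\nabla y_i)^\T M$.
\end{proof}

The following estimates drive both the separation and the reduction.

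\begin{lemma}[Orders of vanishing]\label{lem:orders}
For $i,j=1,\dots,n$,
\begin{gather*}
(\Gamma^{-1})_{ij}=O(\eps^{-k_i}),\qquad \partial_j\rho=O(\eps^{k_0-k_j}),\\
\partial_iV=O(\eps^{-k_i}),\qquad \partial_jF_i=O(\eps^{k_i-k_j}).
\end{gather*}
\end{lemma}

\begin{proof}
The first two estimates follow from $k_0\ge k_j$ and
\[
(\Gamma^{-1})_{ij}=\frac{\delta_{ij}}{b_i}-\frac{b_0\,y_iy_j}{b_ib_j\rho},\qquad
\partial_j\rho=\frac{2b_0y_j}{b_j}.
\]
The third follows from $\partial V=-\kappa\rho\,\Gamma^{-1}F$. For the last, differentiate $-\kappa\rho F_i=b_i\partial_iV+b_0y_i\,y^\T\partial V$ to get
\[
-\kappa\rho\,\partial_jF_i=\kappa F_i\,\partial_j\rho+b_i\,\partial_i(\partial_jV)
+b_0y_i\,(1+y^\T\partial)(\partial_jV)+\delta_{ij}\,b_0\,y^\T\partial V.
\]
The first three terms are $O(\eps^{k_i-k_j})$. The fourth occurs only for $i=j$, and is $O(\eps^{k_0-k_1})=O(1)$.
\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
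Let $y$ and $\eta$ be functions of $\eps$, with $y$ regular and close to $y^0$, and $\eta_i=O(\eps^{-k_i})$. Then $[\cH(y,\eta;\mu)]_\lambda$ is unchanged if each $\eta_i$ is altered by $O(1)$ and each $y_i$ by $O(\eps^{k_i})$, with $y$ staying close to $y^0$.
\end{lemma}

\begin{proof}
On the segment between the old and the new arguments, both $y^\T\eta$ and $\eta^\T\Gamma\eta$ are $O(\eps^{-k_1})$. Consequently
\begin{align*}
\partial\cH/\partial\eta_i&=\kappa\rho\,(b_i\eta_i+b_0y_i\,y^\T\eta)=O(1),\\
\partial\cH/\partial y_i&=\half\kappa\,(\partial_i\rho)\,\eta^\T\Gamma\eta
+\kappa\rho\,b_0\eta_i\,y^\T\eta+\partial_iV=O(\eps^{-k_i}).
\end{align*}
Integration along the segment shows that $\cH$ changes by $O(1)$.
\end{proof}

\begin{proposition}\label{prp:const}
At a constant root,
\[
\res_{\mu=\lambda}p^\T G_\mu^{-1}dq=\sum_{i\le m}\sum_{a<k_i}\eta_{i,a}\,dy_{i,a},\qquad
[\cE]_\lambda=[\cH(\hat y,\hat\eta;\mu)]_\lambda,
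\]
and \eqref{core} holds.
\end{proposition}

\begin{proof}
By \eqref{proj}, $p^\T G_\mu^{-1}dq=\eta^\T dy$ and $\cE=\cH(y,\eta;\mu)$. Lemma~\ref{lem:orders} gives $\eta_i=O(\eps^{-k_i})$. The residue can now be read off, and the second formula is Lemma~\ref{lem:trunc}. For $i\le m<j$ we have $k_i-k_j>0$, so $\partial_jF_i=0$ at $\mu=\lambda$. At this value of $\mu$ the first $m$ pairs of equations in \eqref{motion} therefore close up to \eqref{core}.
\end{proof}

\subsection{Canonical form and separation}\label{sec:canon}

By Propositions~\ref{prp:simple}, \ref{prp:double} and~\ref{prp:const}, identity \eqref{residues} becomes
\[
p^\T\Gt^{-1}dq=\sum s_j\,du_j+\sum\pi_j\,dz_j+\sum_\lambda\sum_{i,a}\eta_{i,a}\,dy_{i,a},
\]
where the second sum occurs only for singular pairs. There are $r+\deg D=n$ differentials on the right. As $p$ varies, the left side runs through all covectors. The differentials therefore form a basis, and the momenta are the components of the covector $\varpi=\Gt^{-1}p$ in this basis. Our variables thus arise from $(q,\varpi)$ by a canonical point transformation.

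That \eqref{related} is canonical in $(q,\varpi)$ is known \cite{sb,mb2}, and quickly checked. Hamilton's equations for $H=\half\Delta\,\varpi^\T\Gt\varpi+\Wt$ are
\[
\dot q=\Delta p,\qquad
\dot\varpi=-\half(p^\T\varpi)\nabla\Delta-\Delta(\Nt^\T\varpi)\varpi-\nabla\Wt.
\]
Since $\Gt\nabla\Delta=2\Delta\Nt$, they give
\[
\dot p=\Gt\dot\varpi+\Delta(p\Nt^\T+\Nt p^\T)\varpi=-\Gt\nabla\Wt=\Delta M.
\]

By the same three propositions, the relations in part~2 say that the polynomial $D(\cE-e)$ is divisible by $P$ and by $D$. These are coprime and their product has degree $n$, while $D(\cE-e)$ has lower degree. So the relations are equivalent to $\cE\equiv e$.

\subsection{Reduction to the cores}\label{sec:reduce}

Take initial data at $\tau=0$ with all $\dot u_j\ne0$, and let $e$ be the corresponding value of $\cE$. We first find the moving roots, for which the cores are not needed. Put
\[
R_j=\sqrt{2(e-g_j)/f}\quad\text{(regular pair)},\qquad
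R_j=\sqrt{2(e-g_j)}\quad\text{(singular pair)}.
\]
The branches are chosen so that $s_j=R_j(u_j)$, respectively $\pi_j=R_j(u_j)$. These values are non-zero. For a polynomial $\psi$, define in the two cases
\[
J[\psi]=\sum_j\int^{u_j}\frac{\psi\,du}{fR_j},\qquad
J[\psi]=\sum_j\biggl(\frac{z_j\psi(u_j)}{R_j(u_j)}+\int^{u_j}\frac{h_j\psi\,du}{R_j^3}\biggr).
\]

\begin{proposition}\label{prp:abel}
Along the solution,
\[
J[\mu^k]=\mathrm{const}+\delta_{k,r-1}\,\tau,\qquad k=0,\dots,r-1.
\]
These equations determine the $r$ positions attached to the moving roots as functions of $\tau$.
\end{proposition}

\begin{proof}
We show that the $j$th term of $J[\psi]$ has $\tau$-derivative $\res_{\mu=u_j}\psi/P$. For a regular pair this is \eqref{mom1}. For a singular pair, drop the index $j$. We have $zU'^2\dot u=R$, and \eqref{sep2} gives $s=zR'-h/R$. Equating this with \eqref{mom2} and multiplying by $\dot u/R^2$, we get
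\[
\frac{d}{d\tau}\frac zR+\frac{h\dot u}{R^3}=-\frac{U''}{U'^3},\qquad\text{while}\qquad
\frac{z\dot u}{R}=\frac1{U'^2}.
\]
The assertion now follows from \eqref{res2}. The residues of $\mu^k/P$ add up to $\delta_{k,r-1}$.

After column operations, the Jacobian matrix of the functions $J[\mu^k]$ has columns $(u_j^k)_k$ and, for a singular pair, also $(ku_j^{k-1})_k$. This is a Vandermonde or confluent Vandermonde matrix, so it is invertible.
\end{proof}

Thus $P(\mu)$ is a known function of $\tau$ (if $r=0$, then $P=1$). Fix a constant root $\lambda$, and for $\mu$ near $\lambda$ introduce the time
\[
\theta(\tau;\mu)=\int_0^\tau\frac{d\tau}{P(\mu)}.
\]
Write $\zeta_i=(y_i,w_i)$ and $\Phi_i=\kappa\rho\,(w_i,F_i)$. By Lemmas~\ref{lem:proj} and~\ref{lem:orders},
\begin{equation}\label{full}
\dot\zeta_i=\frac{\Phi_i(\zeta;\mu)}{P(\mu)},\qquad
\frac{\partial\Phi_i}{\partial\zeta_j}=O(\eps^{k_i-k_j}).
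\end{equation}
Freeze the variables with $j>m$ at $\zeta_j^0=(y_j^0,0)$, and let $Z(\theta;\mu)$ solve
\begin{equation}\label{frozen}
\frac{dZ_i}{d\theta}=\Phi_i(Z_1,\dots,Z_m,\zeta^0_{m+1},\dots,\zeta^0_n;\mu),\qquad
Z_i(0;\mu)=\zeta_i(0;\mu),
\end{equation}
for $i\le m$. The frozen system is only an approximation, but it is exact to the orders that we need.

\begin{proposition}\label{prp:compare}
For small $\tau$ and $i\le m$, the functions $\zeta_i(\tau;\mu)$ and $Z_i(\theta(\tau;\mu);\mu)$ have the same Taylor coefficients in $\eps$ of all orders less than~$k_i$.
\end{proposition}

\begin{proof}
For $\eps\ne0$ let $d_i(\tau)$ be their difference divided by $\eps^{k_i}$. Then $d_i(0)=0$. For $j>m$ we have $k_j=0$, and $\zeta_j-\zeta_j^0$ is bounded. The mean value inequality and \eqref{full} therefore give
\[
|\dot d_i|\le L\Bigl(1+\sum_{j\le m}|d_j|\Bigr),
\]
with $L$ independent of $\eps$. By Gronwall's inequality the $d_i$ stay bounded as $\eps\to0$.
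\end{proof}

The Taylor coefficients of $Z=Z^{(0)}+\eps Z^{(1)}+\dotsb$ are found by Poincar\'e's classical small parameter method. At $\eps=0$, the function $\rho$ depends only on $y_1,\dots,y_m$, and \eqref{frozen} is the core with $d\sigma=\kappa\rho\,d\theta$. Its flow, and in particular $Z^{(0)}$, follows from the general solution of the core by one quadrature. Each later $Z^{(a)}$ satisfies the variational equation along $Z^{(0)}$, with an inhomogeneous term built from $Z^{(0)},\dots,Z^{(a-1)}$. The derivative of the flow with respect to the initial data is a fundamental matrix of this equation. Variation of constants then gives $Z^{(a)}$ by quadratures.

By Proposition~\ref{prp:compare}, the coefficients $Z^{(0)},\dots,Z^{(k_1-1)}$ and the function $\theta$ determine all $y_{i,a}(\tau)$. When this has been done for each $\lambda$, all $n$ positions are known. Inversion gives $q(\tau)$, and $t=\int\Delta\,d\tau$.

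Conversely, $(q,p)\mapsto(y,w)$ is locally invertible at $\mu=\lambda$. Every local solution of the core is therefore the image of a solution of the system, continued holomorphically if $\lambda$ is not real. Its time is $\sigma=\int dt/\ell_0^2$. Finally, a one-dimensional core is solved by its energy integral.

\subsection{Complete integral}\label{sec:complete}

If $m_\lambda\ge2$ for some $\lambda$, then $\cof G_\lambda\equiv0$ by \eqref{id1}. So $E_\lambda$ is constant, and the integrals are dependent.

Suppose instead that \eqref{rank} holds, so that all $m_\lambda=1$. Choose a point $(q^0,p^0)$ at which all $\dot u_j$ and all $\eta_{1,k_1-1}$ are non-zero, and let $e$ vary near the value of $\cE$ there. Relations \eqref{sep1} and \eqref{sep2} are solved, respectively, by
\begin{equation}\label{Sj}
S_j=\int^{u_j}R_j\,du,\qquad S_j=z_jR_j(u_j)-\int^{u_j}\frac{h_j}{R_j}\,du.
\end{equation}
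For a constant root, set $y_i=y_i^0$ for $i\ge2$ and define
\begin{equation}\label{Sl}
S_\lambda=\res_{\mu=\lambda}\int_{y_1^0}^{\hat y_1}R_\lambda(y_1;\mu)\,dy_1,\qquad
R_\lambda=\sqrt{\frac{2(e-V)}{\kappa\rho\,\Gamma_{11}}}.
\end{equation}
At $\eps=0$ we have $\Gamma_{11}/b_1=\rho\ne0$, and $e-V=O(\eps^{-k_1})$. By \eqref{sep3}, the regular function $\eps^{2k_1}R_\lambda^2$ takes the value $\eta_{1,k_1-1}^2\ne0$ at the chosen point. We can therefore take the branch for which $\eps^{k_1}R_\lambda$ is regular, with value $\eta_{1,k_1-1}$ there.

Now $\partial S_\lambda/\partial y_{1,a}=\res\eps^aR_\lambda(\hat y_1;\mu)$. These momenta give $\hat\eta_1=[R_\lambda(\hat y_1;\mu)]_\lambda$. The choice $\eta=(R_\lambda,0,\dots,0)^\T$ solves $\cH=e$ exactly, so Lemma~\ref{lem:trunc} yields \eqref{sep3}.

By part~2, $S=\sum S_j+\sum S_\lambda$ satisfies $\cE\equiv e$. Differentiating this identity with respect to the $n$ coefficients of $De$ shows that the mixed Hessian of $S$ is invertible and that the integrals are independent. Solvability follows from Section~\ref{sec:reduce}, since all cores are one-dimensional.

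\subsection{Summary}

Parts 1 and 2 were proved in Section~\ref{sec:canon}, part~3 in Lemma~\ref{lem:proj} and Proposition~\ref{prp:const}, part~4 in Section~\ref{sec:reduce}, and part~5 in Section~\ref{sec:complete}. Theorem~\ref{thm:main} is proved.\qed

\section{Forces admitted by an arbitrary pair}\label{sec:forces}

Theorem~\ref{thm:main} leaves open whether a core of dimension two or more can really obstruct integration. To decide this we need to know which forces belong to a given pair. Their quasi-potentials are the solutions of the so-called fundamental equations \cite{hl}.

\subsection{Solution of the fundamental equations}

To each moving root attach the function
\[
V_{u_j}=g_j(\mu)\quad\text{(regular pair)},\qquad
V_{u_j}=g_j(\mu)+(\mu-u_j)\frac{h_j(u_j)}{z_j}\quad\text{(singular pair)}.
\]
To each constant root attach
\begin{equation}\label{Vl}
V_\lambda=\sum_{a=1}^{k_1}\eps^{-a}\,v_a(y_1,\dots,y_{m(a)}),\qquad y=y(q;\mu),
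\end{equation}
where $m(a)$ is the number of indices $i\ge1$ with $k_i\ge a$. The functions $g_j$, $h_j$ and $v_a$ are arbitrary in the regularity class considered, subject only to reality: $V_c$ is real for a real root $c$, and conjugate roots carry conjugate functions.

\begin{theorem}[All quasi-potentials]\label{thm:forces}
Near an ordinary point, the quasi-potentials $\Wt$ of the cofactor pair systems with matrices $G$, $\Gt$ are exactly the functions
\begin{equation}\label{allW}
\Wt=\sum_{\text{roots }c}\;\res_{\mu=c}\frac{V_c}{P}.
\end{equation}
\end{theorem}

\begin{proof}
Given a system, $\Wt$ is the sum of the residues of $\cW/P=\Wt/\mu+O(\mu^{-2})$. At $u_j$ we may replace $\cW$ by $V_{u_j}$, by Propositions~\ref{prp:simple} and~\ref{prp:double}. At $\lambda$, let $v_a(y)$ be the coefficient of $\eps^{-a}$ in $V(y;\mu)$. By Lemma~\ref{lem:orders}, $\partial_iv_a=0$ when $a>k_i$. The coefficients with $a>k_1$ are thus constants. They can be removed by changing the integration constants in $W_\mu$, without changing $\Wt$. This proves \eqref{allW}.

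Conversely, given the $V_c$, put
\[
K=\sum_c\Bigl[\frac{V_c}{\Delta P}\Bigr]_c,\qquad \cL_\mu k=G_\mu\nabla k+2kN_\mu.
\]
By \eqref{id2} and \eqref{factor},
\begin{equation}\label{Lid}
\cL_\mu\frac{V_c}{\Delta P}=\frac{G_\mu\nabla V_c}{\Delta P}.
\end{equation}
We claim that this is regular at $\mu=c$. At a simple moving root it is zero. At a constant root, $(\nabla y_i)^\T G_\mu\nabla V_\lambda=\ell_0^{-2}(\Gamma\partial V_\lambda)_i$ is regular, since $\partial_jV_\lambda=O(\eps^{-k_j})$.

At a double root $u$, differentiating $G_\mu A=\Delta U^2I$ gives $\Gt A(u)+G_uA'(u)=0$. With \eqref{AA} and $G_u\nabla u=0$ this becomes $G_u\nabla z=-z\Gt\nabla u$. Since $G_\mu=G_u+(\mu-u)\Gt$, we get
\[
G_\mu\nabla V_u=-(\mu-u)\frac{h}{z^2}\bigl(z\Gt\nabla u+G_u\nabla z\bigr)+O\bigl((\mu-u)^2\bigr).
\]
The first term vanishes, which proves the claim.

Near $\mu=c$, the difference $K-V_c/(\Delta P)$ is regular in $(q,\mu)$. Hence $\cL_\mu K$, which is rational in $\mu$ and bounded at infinity, has no poles. It is thus a vector $-M(q)$ independent of $\mu$. The function $W_\mu=K\det G_\mu$ is a polynomial $\Wt\mu^{n-1}+\dotsb$, and by \eqref{id2}
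\[
\nabla W_\mu=(\cof G_\mu)\,\cL_\mu K=-(\cof G_\mu)M.
\]
The coefficients of $\mu^0$ and $\mu^{n-1}$ are the two cofactor representations of $M$.
\end{proof}

\subsection{Sharpness of the rank condition}

We use two published facts. First, Airy's equation $Y''=\chi\,tY$, with a constant $\chi\ne0$, has differential Galois group $SL_2(\C)$ over $\C(t)$ \cite{kap}. Second, suppose that a rational Hamiltonian on $\C^{2n}$ has $n$ independent rational first integrals in involution. Then, along any algebraic phase curve, the Galois group of the variational equation over the function field of the curve has abelian identity component. This is the Morales--Ramis theorem \cite{mr}; see \cite{cas} for the algebraic setting.

\begin{theorem}[Non-integrable systems]\label{thm:sharp}
Every pair that violates \eqref{rank} has a cofactor pair system, with real rational $M$, $W$ and $\Wt$, whose related Hamiltonian system does not have $n$ independent rational first integrals in involution. Moreover, along one of its rectilinear solutions the variational equation cannot be solved in Liouvillian functions.
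\end{theorem}

\begin{proof}
Let $m_\lambda\ge2$. Since $y_2(q;\lambda)$ is not constant, there is an ordinary point $q^0$ at which
\[
\chi=\bigl(1+b_0y_2^2/b_2\bigr)\big|_{\mu=\lambda}\ne0.
\]
Put $y^*(\mu)=y_2(q^0;\mu)$ and
\[
\varphi=y_2-y^*,\qquad \psi=-\frac{y_1\varphi^2}{2b_2}.
\]
Then $\kappa\rho\psi=O(\eps^{-k_2})$. Also $\partial_i(\kappa\rho\psi)=O(\eps^{-k_i})$: for $i\le2$ because $k_i\ge k_2$, and for $i>2$ because $\partial_i\rho=O(\eps^{k_0-k_i})$. So $\kappa\rho\psi$ has the form \eqref{Vl} up to a regular term. Use it as $V_\lambda$, use its conjugate at $\bar\lambda$ if $\lambda\notin\R$, and let all other $V_c$ vanish. By \eqref{proj}, $K$ is then the principal part at $\lambda$ of
\begin{equation}\label{kk}
\frac{\psi}{\ell_0^2}=-\frac{\ell_1\,(\ell_2-y^*\ell_0)^2}{2b_2\,\ell_0^5},
\end{equation}
plus the conjugate term if there is one. It is rational in $q$, and hence so are $M$ and $W_\mu$.

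We compute the core. Since $\Gamma\partial\rho=2b_0\rho\,y$, formulas \eqref{proj} and \eqref{Lid} give
\[
\ell_0^4\,(\nabla y_i)^\T\cL_\mu(\psi/\ell_0^2)=(\Gamma\partial\psi)_i+2b_0y_i\psi.
\]
This identity holds for any function $\psi$. For a regular function and $i\le m$, the right side vanishes at $\mu=\lambda$. The regular difference between $K$ and \eqref{kk} therefore does not affect the core, and at $\mu=\lambda$ we find
\begin{equation}\label{F2}
F_2=\chi\,y_1\varphi+O(\varphi^2).
\end{equation}

The positions are coordinates, so there is a real vector $v$ at $q^0$ with $dy_{1,0}(v)\ne0$ and $dy_{2,a}(v)=0$ for all $a<k_2$. The function $\ell_2-y^*\ell_0$ is affine in $q$ and vanishes at $q^0$. On the line $q^0+tv$ it is therefore $O(\eps^{k_2})$. Hence \eqref{kk} and its gradient have no pole at $\lambda$ on this line, and $K$, $\nabla K$ and $M$ vanish there. So $q^0+tv$ is a solution.

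From now on let $\mu=\lambda$. On this solution $\varphi=w_2=0$, while $w_1$ is a non-zero constant and $y_1$ is a non-constant fractional-linear function of $t$. We take $y_1$ as the independent variable. By \eqref{motion} and \eqref{F2}, the variations of $\varphi$ and $w_2$ in the related system satisfy
\[
w_1\frac{d\,\delta\varphi}{dy_1}=\delta w_2,\qquad
w_1\frac{d\,\delta w_2}{dy_1}=\chi\,y_1\,\delta\varphi.
\]
Thus Airy's equation is a quotient of the variational equation over $\C(t)=\C(y_1)$. The Galois group of the latter maps onto $SL_2(\C)$, so its identity component is not solvable. Both assertions follow.
\end{proof}

\subsection{Examples}

\begin{example}[A singular pair in $\R^2$]
For
\[
G=\begin{pmatrix}0&q_1\\q_1&2q_2\end{pmatrix},\qquad
\Gt=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
we have $\det B_\mu\equiv0$, $D=1$ and $P=(\mu-q_1)^2$. The positions are $u=q_1$ and $z=\sqrt{-2q_2}$, with momenta $s=p_2$ and $\pi=-zp_1$. Theorem~\ref{thm:forces} gives $\Wt=g'(q_1)+h(q_1)/\sqrt{-2q_2}$. This is an instance of the Jordan block case of \cite{bmp}.
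\end{example}

\begin{example}[Many Jordan blocks in $\R^{2m+1}$]
Let $\lambda\ne0$ be real, and let $B_\mu$ be block diagonal with $m+1$ blocks
\[
\begin{pmatrix}0&\eps\\\eps&-1\end{pmatrix},\qquad \eps=\mu-\lambda.
\]
With the convention $q_0=1$, formula \eqref{id1} gives
\[
\det G_\mu=(-1)^{m+1}\eps^{2m}\sum_{i=0}^m\bigl(q_{2i}^2+2\eps\,q_{2i}q_{2i+1}\bigr).
\]
Thus $D=\eps^{2m}$, and the only moving root is
\[
u=\lambda-\frac{\sum q_{2i}^2}{2\sum q_{2i}q_{2i+1}}.
\]
We can take $\ell_i=q_{2i}+\eps q_{2i+1}$ and $b_i=\eps^2$ for $0\le i\le m$. The other $\ell_i$ are the odd-numbered coordinates, with $b_i=-1$. So $X$ has $m$ Jordan blocks of size two at $\lambda$, and
\[
y_{i,0}=q_{2i},\qquad y_{i,1}=q_{2i+1}-q_1q_{2i}.
\]
The general quasi-potential is
\[
\Wt=g(u)+\frac{v_1+\sum_iy_{i,1}\,\partial_iv_2}{\lambda-u}-\frac{v_2}{(\lambda-u)^2},
\]
where $v_1$ and $v_2$ are arbitrary functions of $y=(q_2,q_4,\dots,q_{2m})^\T$. The core is
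\[
\frac{d^2y}{d\sigma^2}=(-1)^m\,\frac{(I+yy^\T)\,\partial v_2}{1+y^\T y}.
\]
Since $\cof G_\mu$ is divisible by $\eps^{2m-2}$, at most three coefficients of $E_\mu$ are independent, however large $m$ is. Yet the core does not contain $g$ or $v_1$. If $v_2=0$ it is a free particle, and the system is solvable by quadratures for every $g$ and every function $v_1$ of $m$ variables.
\end{example}

\appendix

\section{Diagonalisation near a root}\label{app:diag}

We recall the standard construction behind \eqref{diag}. Consider a non-zero symmetric matrix $(b_{ij})$ of rational functions regular at $\lambda$, and let $k$ be the lowest order of vanishing among its entries. If no diagonal entry has order $k$, choose an entry $b_{ij}$ that does, and add row and column $j$ to row and column $i$. The new diagonal entry $b_{ii}+2b_{ij}+b_{jj}$ has order $k$.

Every entry divided by a diagonal entry of order $k$ is regular at $\lambda$. The row and column of that diagonal entry can therefore be cleared by regular elementary operations. Repeat this on the remaining block, and finally sort the diagonal. For real $\lambda$ all operations are real.

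\section{Ordinary points}\label{app:ord}

\begin{lemma}
The points that are not ordinary lie in a proper algebraic subset of $\R^n$.
\end{lemma}

\begin{proof}
Where $\Delta\ne0$, the failure of each requirement is an algebraic condition on $q$. It is enough to show that none fails on an open subset of $\C^n$.

The function $\ell_0(q;\lambda)$ is not identically zero, since $C(\lambda)$ is invertible. For any fixed $\mu_0\in\C$, the symmetric matrix $\cof B_\mu/D(\mu)$ is non-zero at $\mu_0$, so $P(\mu_0)\not\equiv0$ as a function of $q$. Outside a proper algebraic set, the moving roots thus avoid the roots of $D$ and, for a regular pair, those of $f$.

Suppose that $U$ has a multiple root on an open set. On a smaller set this is a holomorphic root $u(q)$ of constant multiplicity, so $\nabla U=0$ at $\mu=u$. For a regular pair, \eqref{id2} then gives $(\cof G_u)N_u=0$ and $\det B_u=0$, which we have excluded. For a singular pair, $\xi(\mu)^\T x$ and its gradient vanish at $\mu=u$. Then $\xi(u)=0$, although the entries of $\xi$ are coprime.

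For a regular pair, $A(u)\ne0$ follows from $\det B_u\ne0$ and \eqref{id2}. For a singular pair, suppose that $A(u)=0$ on an open set on which $u$ is a simple root of $U$ with $D(u)\ne0$. Let $\mu_0$ be a value of $u$. Then $\cof G_{\mu_0}=0$ on an open piece of the hyperplane $\xi(\mu_0)^\T x=0$. The matrix $B_{\mu_0}$ has rank $n$, and its range is this hyperplane. The piece therefore contains a point $x=B_{\mu_0}\omega$ with $\omega^\T x\ne0$.

At that point, let $G_{\mu_0}v=0$. Then $B_{\mu_0}\Pi^\T v$ is a multiple of $x$, so $\Pi^\T v=c_1\omega+c_2\,\xi(\mu_0)$. Multiplication by $x^\T$ gives $c_1=0$. The kernel of $G_{\mu_0}$ is thus at most one-dimensional, which contradicts $\cof G_{\mu_0}=0$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{alb} A.~Albouy. Projective dynamics and first integrals. \emph{Regul. Chaotic Dyn.}, 20:247--276, 2015.

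\bibitem{app} P.~Appell. De l'homographie en m\'ecanique. \emph{Amer. J. Math.}, 12:103--114, 1890.

\bibitem{sb} S.~Benenti. Special symmetric two-tensors, equivalent dynamical systems, cofactor and bi-cofactor systems. \emph{Acta Appl. Math.}, 87:33--91, 2005.

\bibitem{bkm1} A.~V. Bolsinov, A.~Yu. Konyaev, and V.~S. Matveev. St\"ackel problem for non-diagonal Killing tensors: Yano--Patterson lifts, algebra of strong symmetries and quadratic in momenta integrals. arXiv:2512.17609, 2025.

\bibitem{bkm2} A.~V. Bolsinov, A.~Yu. Konyaev, and V.~S. Matveev. Duality of operator Frobenius algebras and solution of Eisenhart--St\"ackel problem in the non-diagonal case. arXiv:2604.03195, 2026.

\bibitem{bm1} A.~V. Bolsinov and V.~S. Matveev. Splitting and gluing lemmas for geodesically equivalent pseudo-Riemannian metrics. \emph{Trans. Amer. Math. Soc.}, 363:4081--4107, 2011.

\bibitem{bm2} A.~V. Bolsinov and V.~S. Matveev. Local normal forms for geodesically equivalent pseudo-Riemannian metrics. \emph{Trans. Amer. Math. Soc.}, 367:6719--6749, 2015.

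\bibitem{bmp} A.~V. Bolsinov, V.~S. Matveev, and G.~Pucacco. Normal forms for pseudo-Riemannian 2-dimensional metrics whose geodesic flows admit integrals quadratic in momenta. \emph{J. Geom. Phys.}, 59:1048--1062, 2009.

\bibitem{cas} G.~Casale. Morales--Ramis theorems via Malgrange pseudogroup. \emph{Ann. Inst. Fourier}, 59(7):2593--2610, 2009.

\bibitem{cs} M.~Crampin and W.~Sarlet. A class of nonconservative Lagrangian systems on Riemannian manifolds. \emph{J. Math. Phys.}, 42:4313--4326, 2001.

\bibitem{kap} I.~Kaplansky. \emph{An Introduction to Differential Algebra}. Hermann, Paris, 1957.

\bibitem{hl} H.~Lundmark. Higher-dimensional integrable Newton systems with quadratic integrals of motion. \emph{Stud. Appl. Math.}, 110(3):257--296, 2003.

\bibitem{lr} H.~Lundmark and S.~Rauch-Wojciechowski. Driven Newton equations and separable time-dependent potentials. \emph{J. Math. Phys.}, 43(12):6166--6194, 2002.

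\bibitem{mb1} K.~Marciniak and M.~B{\l}aszak. Separation of variables in quasi-potential systems of bi-cofactor form. \emph{J. Phys. A}, 35:2947--2964, 2002.

\bibitem{mb2} K.~Marciniak and M.~B{\l}aszak. Non-Hamiltonian systems separable by Hamilton--Jacobi method. arXiv:0707.1113, 2007.

\bibitem{mr} J.~J. Morales-Ruiz and J.-P. Ramis. Galoisian obstructions to integrability of Hamiltonian systems. \emph{Methods Appl. Anal.}, 8:33--96, 2001.

\bibitem{rm} K.~Rajaratnam and R.~G. McLenaghan. Concircular tensors in spaces of constant curvature: with applications to orthogonal separation of the Hamilton--Jacobi equation. arXiv:1404.2847, 2014.

\bibitem{rml} S.~Rauch-Wojciechowski, K.~Marciniak, and H.~Lundmark. Quasi-Lagrangian systems of Newton equations. \emph{J. Math. Phys.}, 40(12):6366--6398, 1999.

\bibitem{rw} S.~Rauch-Wojciechowski and C.~Waksj\"o. St\"ackel separability for Newton systems of cofactor type. arXiv:nlin/0309048, 2003.

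\bibitem{sw} W.~Sarlet and G.~Waeyaert. Driven cofactor systems and Hamilton--Jacobi separability. arXiv:1109.4274, 2011.

\bibitem{top} P.~Topalov. Geodesic compatibility and integrability of geodesic flows. \emph{J. Math. Phys.}, 44:913--929, 2003.

\end{thebibliography}

\end{document}
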